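\documentclass[11pt]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathcal L}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title{Euler fluids and vortex membranes: all local first integrals\\ and nonexistence of the Hasimoto transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all first integrals of the incompressible Euler equation given by local densities, of arbitrary differential order, on any closed Riemannian manifold of dimension $d\ge3$. They are combinations of the energy, the momenta, and the helicity (for odd $d$) or the generalized enstrophies (for even $d$). This answers a question going back to Serre and Arnold--Khesin.

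We also solve the corresponding problem for the skew-mean-curvature flow of vortex membranes of dimension $n\ge2$: its only local first integrals are the volume and the impulses. Hence no Hasimoto transform has a local density, whatever its order. Nonlocal transforms to Schr\"odinger or barotropic equations, with the Sobolev mapping properties of the classical one, do not exist either, even near a single membrane.
\end{abstract}

\tableofcontents

\section{Introduction}

The Euler equation of an ideal fluid has a short list of known conservation laws. The energy and the momenta come from symmetries of space and time. The others come from the transport of vorticity and depend on the parity of the dimension: one helicity in odd dimensions, and infinitely many enstrophies in even ones \cite{OKC,AK}. Is this list complete? The question was studied by Serre \cite{Se} and is posed for all dimensions in \cite[\S I.9]{AK}. It matters for regularity theory, since a conserved integral of high derivatives would be the most direct source of a priori estimates.

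Serre answered it in 3D for densities depending on the velocity and its first derivatives. Special classes of densities for compressible fluids were classified by Anco and Dar \cite{AD}. Enciso, Peralta-Salas and Torres de Lizaur \cite{EPT}, and Kudryavtseva \cite{Ku}, characterized the 3D helicity in classes that include nonlocal functionals. They assume, however, invariance under all volume-preserving diffeomorphisms, which is much more than conservation by the Euler flow. To our knowledge, the problem for densities of higher order has remained open even in 3D. Below we prove that the list is complete for all orders, all dimensions $d\ge3$ and all metrics, see Theorem \ref{thm:euler}. One consequence is that the energy is the only even local functional that decreases along the 3D Navier--Stokes flow for all viscosities (Corollary \ref{cor:NS}).

The proof uses the nonlocality of the pressure. Fluid far from a point can exert an arbitrary harmonic pressure near that point, and a local integral must be insensitive to it. After the energy and a momentum are subtracted, this makes the gradient of the integral equivariant under all potential flows. These flows generate all divergence-free vector fields, so conservation by one flow becomes invariance under the whole diffeomorphism group. The idea of steering a fluid by potential flows comes from control theory \cite{Co}.

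\smallskip

Our second subject is the localized induction approximation of the Euler equation. For curves in $\R^3$ it is integrable: the Hasimoto transform \cite{Ha} takes it to the nonlinear Schr\"odinger equation (NLS), and it has a hierarchy of local integrals \cite{LP}. For membranes $\Sigma^n\subset\R^{n+2}$ it becomes the skew-mean-curvature flow \cite{Kh}, and Khesin, Misio\l ek and Modin \cite{KMM} asked for a Hasimoto transform in that setting. Khesin and Yang \cite{KY} computed the motion of products of spheres and showed that the natural candidate for the mass, the Willmore energy, is not conserved. This excludes the density $|H|^2$, but leaves open whether a more elaborate construction could work.

We show that for $n\geq 2$ the volume and the impulses are the only local integrals (Theorem \ref{thm:smcf}). Thus no other local density can replace $|H|^2$, see Corollary \ref{cor:density}. The argument follows the symmetry approach to integrability \cite{MSS}. It reduces all orders to one computation on the sphere products of \cite{KY}.

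\smallskip

Finally, we turn to transforms that need not be local. Gauge choices rewrite the membrane flow as a quasilinear Schr\"odinger system, and this is the basis of its current well-posedness theory \cite{HT,SZZ}. Theorem \ref{thm:nogo} shows that it cannot be reduced further to the NLS or to a barotropic fluid by a change of variables with the mapping properties of the Hasimoto transform. The obstruction is that the length of a closed geodesic on a membrane can change while the volume stays fixed. The mechanism is related to the failure of uniform continuity for quasilinear flows \cite{KT}.

Several lemmas on harmonic functions are proved in the Appendix.

\section{First integrals of the Euler equation}\label{sec:euler}

\subsection{The classical invariants and their completeness}

Let $(M,g)$ be a closed connected oriented Riemannian manifold of dimension $d$, with volume form $\mu$. We identify vector fields with 1-forms by the metric, and write $\mathfrak X$ for the space of smooth divergence-free fields. The Euler equation is
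\[
\partial_tu=\dot u:=-\nabla_uu-\nabla p,\qquad \Delta p=-\dv\nabla_uu .
\]
The vorticity $\omega=du$ satisfies $\partial_t\omega=-\Lie_u\omega$.

\begin{definition}
A {\it local functional} on $\mathfrak X$ has the form
\[
I(u)=\int_M P(x,u,\nabla u,\dots,\nabla^ku)\,\mu ,
\]
where $k$ is arbitrary and $P$ is a smooth function on the bundle of $k$-jets of vector fields. It is a {\it first integral} if it is constant along every smooth solution of the Euler equation.
\end{definition}

The classical first integrals are the energy $\mathcal E(u)=\frac12\int|u|^2\mu$, the momenta $\int\langle K,u\rangle\mu$ of Killing fields $K$, and the Casimirs
\begin{equation}\label{eq:casimir}
\mathcal C(u)=c\int_Mu\wedge\omega^m\quad(d=2m+1),\qquad
\mathcal C(u)=\int_Mf\Big(\frac{\omega^m}{\mu}\Big)\mu\quad(d=2m),
\end{equation}
where $c\in\R$ and $f\in C^\infty(\R)$.

\begin{theorem}\label{thm:euler}
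For $d\ge3$, every local first integral of the Euler equation on $M$ is of the form
\[
I(u)=c_0+c_1\mathcal E(u)+\int_M\langle K,u\rangle\,\mu+\mathcal C(u),
\]
where $c_0,c_1$ are constants, $K$ is a Killing field, and $\mathcal C$ is one of the Casimirs \eqref{eq:casimir}.
\end{theorem}

\begin{corollary}\label{cor:NS}
Let $I$ be a local functional on the flat torus $\mathbb T^3$ with $I(-u)=I(u)$. If $I$ is nonincreasing along all smooth Navier--Stokes solutions, for every viscosity $\nu>0$, then $I=c_0+c_1\mathcal E$ with $c_1\ge0$.
\end{corollary}

\begin{remark}
For homogeneous $I$ it suffices to assume monotonicity for one viscosity, by the scaling $u\mapsto\lambda u$. Theorem \ref{thm:euler} also applies to conservation laws $\partial_tP+\dv Q=0$ in $\R^d$ with no explicit dependence on $t$ and $x$, since they descend to the torus. Here the flux $Q$ may involve the pressure. We do not treat $d=2$, and we make no claim about nonlocal integrals.
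\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:NS}]
Let $\nu\to0$ in $DI(u)[\dot u+\nu\Delta u]\le0$. This gives $DI(u)[\dot u]\le0$. The left-hand side is odd in $u$, so it vanishes. By Theorem \ref{thm:euler} and evenness, $I=c_0+c_1\mathcal E+c_2\int u\wedge\omega$. On a field with $\operatorname{curl}u=\lambda u$ the time derivative of $I$ is $-\nu\lambda^2(c_1+2c_2\lambda)\|u\|^2_{L^2}$. Arbitrarily large $\lambda$ of both signs occur, so $c_2=0$ and $c_1\ge0$.
\end{proof}

The rest of this section proves Theorem \ref{thm:euler}.

\subsection{Locality of the gradient}

Write $DI(u)[v]=\int\langle E(u),v\rangle\mu$, where the Euler--Lagrange expression $E(u)$ depends on a finite jet of $u$. The gradient of $I$ on $\mathfrak X$ is
\[
Z(u)=E(u)-\nabla\chi(u),\qquad \Delta\chi(u)=\dv E(u).
\]
A priori it is nonlocal. Conservation of $I$ means that $\int\langle Z(u),\nabla_uu\rangle\mu=0$ for all $u\in\mathfrak X$. Differentiate this in a direction $v\in\mathfrak X$. The Hessian $DZ(u)$ is symmetric, and integration by parts gives
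\[
\int\langle Z,\nabla_vu+\nabla_uv\rangle\mu=-\int(\Lie_Zg)(u,v)\,\mu .
\]
Hence $DZ(u)[\dot u]+(\Lie_Zg)u$ is orthogonal to $\mathfrak X$, that is, it is a gradient. In particular,
\begin{equation}\label{eq:adj}
d\big(DE(u)[\dot u]+(\Lie_{Z(u)}g)\,u\big)=0 .
\end{equation}

For functions $\psi$ and $h$ define the 2-form $\mathcal B(\psi,h)=d\big((\nabla^2\psi)\nabla h\big)$. At a point where $\nabla h=0$ it equals the matrix commutator $[\nabla^2h,\nabla^2\psi]$.

A field $u$ is {\it exact} if the form $i_u\mu$ is exact. By cutting off a primitive of $i_u\mu$, one sees that every divergence-free germ at $x$ is the germ of an exact field supported in an arbitrarily small ball about $x$. Balls will always be small enough for Lemma \ref{lem:parallel} to apply.

\begin{proposition}\label{prop:local}
$i)$ For every divergence-free germ $u$ and every harmonic germ $h$ one has $d\big(DE(u)[\nabla h]\big)=0$.

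$ii)$ For exact $u$, the germ of $Z(u)$ at a point depends only on the germ of $u$ there.
\end{proposition}

\begin{proof}
For $w\in\mathfrak X$ let $p_w$ be its pressure and let $\chi_w=\chi(w)-\chi(0)$. Both functions are harmonic outside $\supp w$. Fix $x\notin\supp w$, and let $u\in\mathfrak X$ be supported in a ball about $x$ that misses $\supp w$. Then
\[
p_{u+w}=p_u+p_w,\qquad E(u+w)=E(u)+E(w)-E(0).
\]
So, near $x$, passing from $u$ to $u+w$ changes $\dot u$ by $-\nabla p_w$ and $Z$ by $-\nabla\chi_w$. Subtracting the two identities \eqref{eq:adj} gives
\begin{equation}\label{eq:far}
d\big(DE(u)[\nabla h]+2(\nabla^2\psi)u\big)=0
\end{equation}
for $(h,\psi)=(p_w,\chi_w)$ and every divergence-free germ $u$ at $x$.

Let $\mathcal V_x$ be the linear span of the germs of these pairs and of pairs of constants. Then \eqref{eq:far} holds on $\mathcal V_x$. By Lemma \ref{lem:runge}$(i)$, the first components $h$ realize all finite jets of harmonic germs. Take a second pair $(h',\psi')\in\mathcal V_x$ and differentiate \eqref{eq:far} with respect to $u$ in the direction $\nabla h'$. Since $D^2E$ is symmetric,
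\[
\mathcal B(\psi,h')=\mathcal B(\psi',h).
\]
Lemma \ref{lem:rigid} now yields $\nabla^2\psi=0$. So \eqref{eq:far} reduces to $(i)$, a statement that involves only a finite jet of $h$.

If $w$ is supported in a ball $B$, we have shown that $\nabla^2\chi_w=0$ outside $B$. By Lemma \ref{lem:parallel}, $Z(w)=Z(0)$ outside $B$.

Next let $v\in\mathfrak X$ be supported in a closed ball $B'$ not containing $x$, and let $u\in\mathfrak X$ be arbitrary. Choose $\tilde u\in\mathfrak X$ equal to $u$ near $B'$ and supported in a slightly larger closed ball, still not containing $x$. Then $E(u+v)-E(u)=E(\tilde u+v)-E(\tilde u)$ on all of $M$. Therefore
\[
Z(u+v)-Z(u)=Z(\tilde u+v)-Z(\tilde u)=0\quad\text{near }x.
\]

Finally, let $v$ be exact and vanish near $x$, with $i_v\mu=d\beta$. The form $\beta$ is closed near $x$ and has degree $d-2\ge1$, so it can be chosen to vanish near $x$. A partition of unity applied to $\beta$ writes $v$ as a finite sum of exact fields supported in balls avoiding $x$. This proves $(ii)$.
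\end{proof}

From now on $Z(u)$ is defined for divergence-free fields on any open set, by extending their germs to exact fields. It is divergence-free, depends smoothly on $u$, and satisfies $dZ(u)=dE(u)$. By Proposition \ref{prop:local}$(i)$, identity \eqref{eq:adj} holds for germs, with $\dot u$ computed from {\it any} local solution $p$ of the pressure equation.

\begin{lemma}\label{lem:germ}
$i)$ Let $Y$ map divergence-free fields on a ball to closed divergence-free fields on that ball. If the germs of $Y(u)$ depend only on the germs of $u$, then $Y(u)=Y(0)$.

$ii)$ A continuous linear functional on divergence-free fields that depends only on the germ at $x$ depends only on a finite jet at $x$.
\end{lemma}

\begin{proof}
$i)$ Choose $\tilde u$ equal to $u$ near a given point and zero on some open subset of the ball. The field $Y(\tilde u)-Y(0)$ is the gradient of a harmonic function and vanishes on that subset. By unique continuation \cite{Ar} it vanishes everywhere.

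$ii)$ The functional is continuous in some $C^N$ norm. If $v$ vanishes at $x$ to order $N+2$, then $i_v\mu$ has a local primitive vanishing to that order. Cutting the primitive off near $x$ approximates $v$ in $C^N$ by divergence-free fields that vanish near $x$.
\end{proof}

\subsection{Potential flows, energy and momenta}

\begin{proposition}\label{prop:pot}
The field $K=Z(0)$ is Killing, and there is a constant $c_1$ such that
\[
Z(u+\nabla h)=Z(u)+c_1\nabla h
\]
for all divergence-free germs $u$ and harmonic germs $h$.
\end{proposition}

\begin{proof}
The field $DZ(u)[\nabla h]$ is divergence-free, and it is closed by Proposition \ref{prop:local}$(i)$. By Lemma \ref{lem:germ}$(i)$ it does not depend on $u$. Write it as $\nabla\Lambda h$, where $\Lambda h$ is harmonic and defined up to a constant. Then $Z(u+\nabla h)=Z(u)+\nabla\Lambda h$.

Apply \eqref{eq:adj} to $u=\nabla h$ with $p=-|u|^2/2$, so that $\dot u=0$. The parts linear and quadratic in $h$ vanish separately:
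\[
d\big((\Lie_Kg)\nabla h\big)=0,\qquad \mathcal B(\Lambda h,h)=0 .
\]
In the first identity take $\nabla h(x)=0$. It then says that $\Lie_Kg$ commutes at $x$ with all trace-free symmetric matrices. Being trace-free itself, it is zero.

Polarization of the second identity gives $\mathcal B(\Lambda h,h')=-\mathcal B(\Lambda h',h)$. By Lemma \ref{lem:rigid} there is a constant $c_1$ for which the field $N(h)=\nabla\Lambda h-c_1\nabla h$ is parallel.

It remains to see that $N(h)=0$. Let $h$ be harmonic in a ball, and let $x\neq x'$ be two of its points. By Lemma \ref{lem:germ}$(ii)$, the values of $N$ at $x$ and $x'$ depend on finite jets. Lemma \ref{lem:runge}$(ii)$ provides a harmonic $\tilde h$ with the jet of $h$ at $x$ and the zero jet at $x'$. The parallel field $N(\tilde h)$ vanishes at $x'$, hence $N(h)(x)=N(\tilde h)(x)=0$.
\end{proof}

Subtract $c_1\mathcal E+\int\langle K,u\rangle\mu$ from $I$. Now $Z(0)=0$ and $Z(u+\nabla h)=Z(u)$. Every closed 2-form is locally $du$ for a divergence-free $u$, which is unique up to a harmonic gradient. Thus $Z=Z(\omega)$ is a function of the germ of a closed 2-form.

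\subsection{Diffeomorphism invariance and the Casimirs}

\begin{proposition}\label{prop:natural}
For every germ $\varphi$ of a diffeomorphism between points of $M$ that preserves $\mu$, one has $Z(\varphi^*\omega)=\varphi^*Z(\omega)$.
\end{proposition}

\begin{proof}
For a divergence-free $\xi$ put
\[
Y_\xi(\omega)=[\xi,Z(\omega)]-DZ(\omega)[\Lie_\xi\omega].
\]
This field is divergence-free, and $Y_\xi(0)=0$. We have $d\dot u=-\Lie_u\omega$ and $(\Lie_Zg)u=\Lie_Zu^\flat+[u,Z]$, where $u^\flat$ is $u$ viewed as a 1-form. So \eqref{eq:adj} reads
\[
dY_u(\omega)+\Lie_{Z(\omega)}\omega=0 .
\]
Replacing $u$ by $u+\nabla h$ does not change $\omega$. Hence $Y_{\nabla h}(\omega)$ is closed, and Lemma \ref{lem:germ}$(i)$ gives $Y_{\nabla h}=0$ for all harmonic $h$.

Let $\mathfrak g$ be the space of divergence-free germs $\xi$ at $x$ with $Y_\xi\equiv0$. For $\xi,\eta\in\mathfrak g$, differentiating $Y_\eta=0$ in the direction $\Lie_\xi\omega$ gives
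\[
\Lie_\eta\Lie_\xi Z=D^2Z[\Lie_\eta\omega,\Lie_\xi\omega]+DZ[\Lie_\eta\Lie_\xi\omega].
\]
Antisymmetrization shows that $\mathfrak g$ is a Lie algebra.

Choose coordinates at $x$ in which $\mu$ is standard and $g(x)$ is the identity. The leading Taylor terms of elements of $\mathfrak g$ span a graded Lie algebra of divergence-free polynomial fields. It contains the gradients of all homogeneous harmonic polynomials, by fact (H) of the Appendix. In particular it contains the constant fields and the trace-free symmetric linear fields, and the latter generate $\mathfrak{sl}(d)$. The homogeneous divergence-free fields of a given degree form an irreducible $\mathfrak{sl}(d)$-module (the trace-free part of $S^j(\R^d)^*\otimes\R^d$), which contains a nonzero harmonic gradient. So the graded algebra contains all of them.

Consequently, every divergence-free germ agrees with an element of $\mathfrak g$ to any finite order. By Lemma \ref{lem:germ}$(ii)$, $Y_\xi(\omega)(x)=0$ for all $\xi$, $\omega$ and $x$. Integrating in time, $Z$ is equivariant under local flows of time-dependent divergence-free fields. Every $\mu$-preserving germ is the endpoint of such a flow, because $M$ and $SL(d,\R)$ are connected and a germ is joined to its linear part by rescaling.
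\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
We first identify $Z$ with the gradient of a Casimir.

Let $d=2m+1$, and define $X_\omega$ by $i_{X_\omega}\mu=\omega^m$. Suppose that $\omega^m(x)\ne0$. The Darboux theorem gives coordinates centered at $x$ with
\[
\omega=\sum_i dy_i\wedge dz_i,\qquad \mu=d\tau\wedge\omega^m,\qquad X_\omega=\partial_\tau .
\]
The map $(y,z,\tau)\mapsto(-y,-z,\tau)$ preserves $\omega$ and $\mu$. By Proposition \ref{prop:natural}, $Z(\omega)(x)$ is a multiple of $X_\omega(x)$. All such germs are equivalent, so the multiple is a universal constant. By continuity, $Z$ is that multiple of $X_\omega$ on all germs. The gradient of $\int u\wedge\omega^m$ is $(m+1)X_\omega$.

Let $d=2m$. Put $q=\omega^m/\mu$ and define $X_\omega$ by $i_{X_\omega}\mu=dq\wedge\omega^{m-1}$. Suppose that $q(x)\ne0$ and $dq(x)\ne0$. There are Darboux coordinates centered at $x$ with $y_1=q-q(x)$. Since $\mu=\omega^m/q$, all such germs with the same value $q(x)$ are equivalent. The pair $(\omega,\mu)$ is preserved by the shear $z_1\mapsto z_1+y_1$, and by the change of sign of all $y_i,z_i$ with $i\geq2$. Hence $Z(\omega)(x)$ is a multiple of $\partial_{z_1}$, which is parallel to $X_\omega$. So $Z=a(q)X_\omega$ at such points, for a function $a$ on $\R\setminus\{0\}$. Now consider the models
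\[
\omega=(q_0+y_1)\,dy_1\wedge dz_1+\sum_{i\ge2}dy_i\wedge dz_i,\qquad \mu=\Big(\sum_i dy_i\wedge dz_i\Big)^m .
\]
Here $q=q_0+y_1$ and $X_\omega$ vanishes nowhere, even if $q_0=0$. Since $Z(\omega)$ is smooth, $a$ extends to a smooth function on $\R$. By continuity, $Z=a(q)X_\omega$ on all germs. This is the gradient of $\int f(q)\mu$ when $mf''=a$.

After subtracting the Casimir we have $Z(u)=0$ for all exact $u$. Thus $dE(u)=0$ for all divergence-free germs, and hence for all $u\in\mathfrak X$. Closed 1-forms are orthogonal to exact fields, so $I(u)$ depends only on the class of $i_u\mu$ in $H^{d-1}(M;\R)$. As $d\ge3$, any two classes have representatives with disjoint supports, in thin tubes about disjoint loops. The Hessian of a local functional vanishes on such a pair. So $I$ is an affine function of the class. Its gradient at $0$ is $Z(0)=0$, and therefore $I$ is constant.
\end{proof}

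\section{First integrals of skew-mean-curvature flows}\label{sec:smcf}

\subsection{Volume and impulses}

Let $\mathfrak M$ be a connected component of the space of closed oriented embedded membranes $\Sigma^n\subset\R^{n+2}$. Denote by $A$ the second fundamental form, by $H$ its trace, and by $J$ the rotation by $\pi/2$ in the normal planes. The {\it skew-mean-curvature flow} moves $\Sigma$ with the normal velocity
\[
X=-JH .
\]
It is the Hamiltonian flow of the volume for the Marsden--Weinstein symplectic form $\int_\Sigma\langle JV,W\rangle\,d\vol$, see \cite{Kh}. Smooth initial membranes have smooth solutions for a short time \cite{So}.

\begin{definition}
A {\it local functional} on $\mathfrak M$ has the form $\int_\Sigma P\,d\vol$, where $P$ is a smooth function of a finite jet of the oriented submanifold, including its position. The {\it impulse} associated with a Killing field $K$ of $\R^{n+2}$ is $\int_\Sigma\beta_K$, where $d\beta_K=i_K(dx_1\wedge\dots\wedge dx_{n+2})$.
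\end{definition}

The gradient of an impulse is $\pm JK^\perp$. Impulses are conserved, because the volume is invariant under rigid motions.

\begin{theorem}\label{thm:smcf}
For $n\ge2$, every local first integral of the skew-mean-curvature flow on $\mathfrak M$ is of the form
\[
I(\Sigma)=c_0+c_1\vol(\Sigma)+\int_\Sigma\beta_K ,
\]
where $c_0,c_1$ are constants and $K$ is a Killing field.
\end{theorem}

\begin{remark}
The constant $c_0$ accounts for topological integrals, such as the Gauss--Bonnet one. For $n=1$ the theorem fails, and the list continues with the total torsion, the Willmore energy, and so on \cite{LP}.
\end{remark}

\subsection{Commuting flows of higher order}

A {\it local field} $G$ is a normal field that depends smoothly on a finite jet of the membrane. Its linearization $\ell_GV$ is the normal part of the derivative of $G$ along a deformation with normal velocity $V$. For example, by the variation formula for $H$ (see \cite{KY}),
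\begin{equation}\label{eq:lX}
\ell_XV=-J\big(\Delta^\perp V+\langle A^{ij},V\rangle A_{ij}\big).
\end{equation}
The {\it order} of $G$ is the least $N$ such that $\ell_G$ has order at most $N$ on every membrane. The field $G$ {\it commutes} with the flow if $\ell_GX=\ell_XG$.

Every germ of an oriented submanifold occurs in a member of $\mathfrak M$. So identities between functions of jets that hold on $\mathfrak M$ hold on all immersed submanifolds, closed or not.

\begin{lemma}\label{lem:lax}
If $G$ commutes with the flow, then along the flow
\begin{equation}\label{eq:lax}
[\partial_t^\perp,\ell_G]=[\ell_X,\ell_G]+R,
\end{equation}
where $R$ is a differential operator of order at most $2$.
\end{lemma}

\begin{proof}
Regard $G$ and $X$ as $\R^{n+2}$-valued functions of a parametrized immersion $F$, with ordinary derivatives $DG$ and $DX$. Invariance under reparametrization gives $DG[dF(Y)]=\partial_YG$, which has order $0$ in the tangent field $Y$. Differentiating $\langle G,\partial_iF\rangle=0$ shows that the tangential part of $DG[V]$ has order $1$ in $V$. The same holds for $X$.

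Commutation means that $DG[X]-DX[G]=dF(\theta)$ for a tangent field $\theta=\theta(F)$. Differentiate this in a normal direction $V$:
\[
D^2G[X,V]+DG[DX[V]]-DX[DG[V]]=D^2X[G,V]+\partial_\theta V+dF(D\theta[V]).
\]
Take normal parts. Up to operators of order $1$, the three terms on the left become $[\partial_t^\perp,\ell_G]V$, $\ell_G\ell_XV$ and $-\ell_X\ell_GV$. The right-hand side has order at most $2$ in $V$.
\end{proof}

\begin{lemma}\label{lem:geod}
Let $n\ge2$. Let $S$ be a function of a finite jet of an oriented submanifold and of a unit tangent vector. If $S$ is constant along the geodesics of all immersed submanifolds, then it is constant.
\end{lemma}

\begin{proof}
Near a unit speed curve $c(\sigma)$ lying on it, a submanifold can be written as
\[
c(\sigma)+\sum_{i=2}^ny_ie_i(\sigma)+r(\sigma,y),\qquad r=O(|y|^2),
\]
where $(c',e_2,\dots,e_n)$ is a positive orthonormal tangent frame. The curve is a geodesic exactly when $\langle c'',e_i\rangle=0$. There is no condition on $r$.

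Start from any germ with a geodesic, and complete the frame to an orthonormal frame of $\R^{n+2}$. Multiply $r$ and the connection matrix of this frame by a cutoff in $\sigma$, and integrate the frame equations. This continues the geodesic into a flat piece. So it suffices to consider jets of planes.

Along a straight line the fields $e_i(\sigma)$ are arbitrary, and orthonormal $(n-1)$-frames in $\R^{n+1}$ form a connected space. Thus on jets of planes $S$ depends only on the oriented line. Two oriented lines that cross are joined by a plane curve which is straight near its ends. It is a geodesic of the cylinder with constant $e_i$ orthogonal to its plane. Finally, any two lines cross a third one.
\end{proof}

\begin{proposition}\label{prop:order}
Let $n\ge2$. A local field $G$ commuting with the flow has order $N\le2$. If $N\geq1$, the principal symbol of $\ell_G$ commutes with $J$. If $N=2$, it equals $(\alpha+\beta J)|\xi|^2$ with constants $\alpha,\beta$.
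\end{proposition}

\begin{proof}
Write $\ell_G=\ell'+\ell''$, where $\ell'$ commutes and $\ell''$ anticommutes with $J$. Since $J$ is parallel, \eqref{eq:lX} and \eqref{eq:lax} show that
\[
[\Delta^\perp,\ell']+(\Delta^\perp\ell''+\ell''\Delta^\perp)
\]
has order at most $\max(N,2)$. The first summand commutes with $J$ and the second anticommutes with it, so each obeys this bound. For $N\ge1$ it follows that $\ell''$ has order less than $N$. Identifying $J$ with $i$, the principal symbol of $\ell_G$ is then a complex scalar $S$.

For $N\ge2$, the symbol of order $N+1$ of $[\Delta^\perp,\ell']$ must vanish. This means that $S$ Poisson commutes with $|\xi|^2$, so it is constant along geodesics. By Lemma \ref{lem:geod}, the principal symbol is $(\alpha+\beta J)|\xi|^N$ with constants $(\alpha,\beta)\ne(0,0)$.

Suppose that $N\ge3$. Average $G$ over the group $SO(2)\times SO(n)$ acting on $\R^2\times\R^n$. The result commutes with the flow and has the same principal symbol, so we may assume that $G$ is equivariant. We test \eqref{eq:lax} on the Khesin--Yang solution \cite{KY}
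\[
\Sigma_t=\mathbb S^1(a)\times\mathbb S^{n-1}(b),\qquad \dot a=-\frac{n-1}{b},\qquad \dot b=\frac1a .
\]
The outer normals of the two factors form a normal frame that is parallel in space and time. Let $\vartheta$ be the angle on $\mathbb S^1$. By equivariance, all operators in \eqref{eq:lax} preserve the two-dimensional space of complexified normal fields $e^{ik\vartheta}v$, where $v$ has constant components in this frame. Let $M_k$, $L_k$, $R_k$ be the matrices of $\ell_G$, $\ell_X$, $R$ on this space. They are polynomials in $k$, and
\[
\dot M_k=[L_k,M_k]+R_k,\qquad R_k=O(k^2),\qquad M_k=(k/a)^N(\alpha+\beta J)+O(k^{N-1}).
\]
The commutator does not affect the determinant. Hence $\frac d{dt}\det M_k=O(k^{N+2})$. Since $2N>N+2$, the coefficient $(\alpha^2+\beta^2)a^{-2N}$ of $k^{2N}$ in $\det M_k$ is constant in time. This contradicts $\dot a\neq0$.
\end{proof}

\subsection{Integrals of low order}

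\begin{proof}[Proof of Theorem \ref{thm:smcf}]
Let $E$ be the gradient of $I$. The Poisson bracket of $I$ with the volume vanishes, so the Hamiltonian field $G=JE$ commutes with the flow. By Proposition \ref{prop:order} its order is at most $2$.

The second variation of $I$ is symmetric, so $\ell_E$ is formally self-adjoint up to order $0$. Its symbol of order $2$ is therefore both symmetric and a constant complex multiple of $|\xi|^2$, hence a real multiple. After subtracting a multiple of the volume from $I$, the order is at most $1$. The coefficients of the first-order part of $\ell_E$ are now skew-symmetric, so they are real multiples of $J$. Thus the first-order part of $\ell_G$ is differentiation along a real tangent vector.

Write the membrane locally as a graph $z=f(y)$, $z\in\R^2$, and the motion with velocity $G$ as $\partial_tf=\Gamma$. The linearization of $\Gamma$ is conjugate to $\ell_G$, up to a real scalar first-order term and terms of order $0$. Hence $\Gamma=\Gamma(y,f,\partial f)$, and
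\[
\partial\Gamma^\alpha/\partial(\partial_if^\beta)=-b^i\,\delta^\alpha_\beta,\qquad \alpha,\beta\in\{1,2\}.
\]
So $\Gamma^1$ does not depend on $\partial f^2$, and $\Gamma^2$ does not depend on $\partial f^1$. Then $b^i$ depends on neither, and $\Gamma=\eta(y,f)-b^i(y,f)\partial_if$. In other words $G=K^\perp$ for the vector field $K=(b,\eta)$. (This is the argument of B\"acklund's theorem on contact transformations.) A vector is determined by its normal components for an open set of planes. So the fields $K$ from different charts agree and define a vector field on $\R^{n+2}$.

Commutation with $K^\perp$ says that the velocity $JH$, taken modulo the tangent plane, has zero derivative under the variation $k=\Lie_Kg$ of the Euclidean metric. The part of this derivative that is linear in $A$ gives
\[
(\delta J)H-Jk^{ij}A_{ij}=0 .
\]
Taking $A$ trace-free shows that $k$ restricts to a multiple of the metric on every $n$-plane. As $n\ge2$, this forces $k=\lambda g$. Then $\delta J=0$, and taking $H\ne0$ gives $\lambda=0$. Thus $K$ is Killing, and $E$ is the gradient of an impulse. The difference between $I$ and that impulse has zero gradient, so it is constant on $\mathfrak M$.
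\end{proof}

\section{Nonexistence of the Hasimoto transform}\label{sec:hasimoto}

\subsection{Local densities}

For a curve with curvature $\kappa$ and torsion $\tau$, the Hasimoto wave function is $\psi=\kappa e^{i\int\tau}$. Its phase is nonlocal, but its density $|\psi|^2=\kappa^2$ is local, vanishes on straight lines, and obeys a continuity equation. For membranes no density of any order has these properties.

\begin{corollary}\label{cor:density}
Let $n\ge2$. Let $\rho\ge0$ be a smooth translation-invariant function of a finite jet of the membrane that vanishes on planes. Suppose that along every skew-mean-curvature flow in $\mathfrak M$ one has
\[
\partial_t\rho+\dv(\rho v)=0
\]
for some tangent field $v$, local or not. Then $\rho\equiv0$.
\end{corollary}

\begin{proof}
The flow preserves the volume element, since $\langle H,JH\rangle=0$. So $I=\int\rho\,d\vol$ is a first integral, and Theorem \ref{thm:smcf} applies. Flat pieces minimize $I$, so its gradient vanishes on them. This gives $K^\perp=0$ on every plane, that is, $K=0$. If a fixed membrane is dilated by a factor $R\to\infty$, then $\rho\to0$ uniformly and $I=o(R^n)$. Hence $c_1=0$ and $I$ is constant.

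Any jet can be produced by a compactly supported deformation of a flat disc in a member of $\mathfrak M$. The integral of $\rho$ over that disc remains $0$. As $\rho\ge0$, it vanishes on the given jet.
\end{proof}

\subsection{Nonlocal transforms}

We now drop locality and keep only mapping properties in Sobolev spaces. The norm of $H^s$ is denoted by $\|\cdot\|_s$. Bounds below are required to be uniform over compact sets of parameters.

\begin{definition}
Let $\mathcal F$ be an open set of smooth sections of a vector bundle over a closed manifold, and let $s\in\R$. An equation $\partial_t\psi=\mathcal X(\psi)$ on $\mathcal F$ has {\it fixed dispersion} if for every smooth family $\psi_\eps(t)$ in $\mathcal F$:

$i)$ the linear equation $\partial_tf=D\mathcal X(\psi_\eps(t))f$ has propagators bounded on $H^s$ and $H^{s+1}$;

$ii)$ the operator $\partial_\eps D\mathcal X(\psi_\eps(t))$ is bounded from $H^{s+1}$ to $H^s$.
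\end{definition}

The examples are the NLS with any smooth local or Hartree-type nonlinearity, and the barotropic Euler equations with positive density and sound speed. Quantum fluids without vortices are included through the Madelung transform.

\begin{definition}\label{def:H}
A {\it Hasimoto transform near} $\Sigma$ is a smooth map $\mathcal H$ into $\mathcal F$, defined on a neighborhood of $\Sigma$ among membranes of the same volume, with the following properties. First, $D\mathcal H[X]=\mathcal X\circ\mathcal H$ for an equation with fixed dispersion. Second, let $\Pi$ be the $L^2$ projection onto normal fields orthogonal to $H$, and put $\mathcal A=D\mathcal H\circ\Pi$. Then for some $\sigma\in\R$, along every smooth family $\Sigma_\lambda$,
\begin{gather}
\|\mathcal AV\|_{s+j}\le C\|V\|_{\sigma+j}\quad(j=0,1),\qquad \|(\partial_\lambda\mathcal A)V\|_s\le C\|V\|_{\sigma+1},\label{eq:upper}\\
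\|V\|_\sigma\le C\|\mathcal AV\|_s+C\|V\|_{\sigma-1}.\label{eq:lower}
\end{gather}
\end{definition}

\begin{remark}
These are the estimates one has for curves, with $\sigma=s+2$, once the phase and the base point are normalized. The transform need not be injective or surjective, and its target may live on any closed manifold. The loss of one derivative in $\partial_\lambda\mathcal A$ makes the definition independent of how the normal bundles of the $\Sigma_\lambda$ are identified.
\end{remark}

\begin{theorem}\label{thm:nogo}
For $n\ge2$ there is no Hasimoto transform near any closed membrane $\Sigma^n\subset\R^{n+2}$.
\end{theorem}

\begin{proof}
Suppose that $\mathcal H$ exists. Let $Y$ be a smooth normal field on $\Sigma$ with $\int\langle Y,H\rangle\,d\vol=0$. Let $\Sigma(t)$, $0\le t\le t_0$, be the flow starting at $\Sigma$, and let $Y(t)$ solve $\partial_t^\perp Y=\ell_XY$ with initial value $Y$. Choose a smooth family $\Sigma_\eps(t)$ of membranes of the same volume, with $\Sigma_0(t)=\Sigma(t)$ and normal velocity $Y(t)$ in $\eps$ at $\eps=0$. It solves the flow up to $O(\eps^2)$. We differentiate only once at $\eps=0$, so we may treat it as a family of solutions.

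Parametrize each $\Sigma_\eps(t)$ so that its points move normally in $t$, and identify the normal bundles by isometries that are parallel in $t$. Let $U_\eps(t)$ be the propagator of $\partial_t^\perp V=\ell_XV$. By \eqref{eq:lX} and energy estimates it is bounded on every Sobolev space. Let $W_\eps(t)$ be the propagator of the linearized target equation along $\mathcal H(\Sigma_\eps(t))$. By Duhamel's formula, $\partial_\eps W_\eps(t)$ is bounded from $H^{s+1}$ to $H^s$, and $\partial_\eps U_\eps(t)$ is bounded from $H^{\sigma+1}$ to $H^{\sigma-1}$.

Linearizing the conjugacy gives
\[
\mathcal A_\eps(t)\,U_\eps(t)\,\Pi_\eps=W_\eps(t)\,\mathcal A_\eps(0).
\]
Differentiate at $\eps=0$. The operators $\Pi_0-1$ and $\partial_\eps\Pi_\eps$ are smoothing. So \eqref{eq:upper} bounds $\|\mathcal A_0(t)\,\partial_\eps U_\eps(t)V\|_s$ by $C\|V\|_{\sigma+1}$. Then \eqref{eq:lower} yields
\begin{equation}\label{eq:one}
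\|\partial_\eps U_\eps(t)V\|_\sigma\le C\|V\|_{\sigma+1},\qquad 0\le t\le t_0 .
\end{equation}

We test this on wave packets. By the Lyusternik--Fet theorem \cite{Kl}, $\Sigma$ carries a closed geodesic $c$. Parametrize it by arclength, and let $\mathsf l>0$ be its length. In the ambient space $c''=A(c',c')$.

Identify $J$ with $i$. Let $V_h$, $h\to0$, be wave packets of frequency $1/h$, normalized in $H^\sigma$, that concentrate at a point of $c$ in the direction along $c$. Fix $\tau$ and consider times $t=h\tau'$ with $0\le\tau'\le\tau$. On this interval the metric and the normal connection change by $O(h)$, and the zeroth-order term in \eqref{eq:lX} contributes $O(h)$ to the propagator. Egorov's theorem \cite{Zw} then says that $U_0(h\tau')V_h$ concentrates at the image of the initial point of phase space under the geodesic flow for time $2\tau'$. We orient $c$ so that this point is $(c(2\tau'),\pm c'(2\tau'))$.

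At $t=0$ the variation of the inverse metric is $\partial_\eps g^{jk}=2\langle Y,A^{jk}\rangle$. Therefore
\[
\partial_\eps\ell_X=-2i\big(\langle Y,A^{jk}\rangle+O(t)\big)\nabla^\perp_j\nabla^\perp_k+\text{terms of order at most }1 .
\]
Inserting this into Duhamel's formula gives, in $H^\sigma$,
\[
h\,\partial_\eps U_\eps(h\tau)V_h=i\Big(\int_0^{2\tau}\langle Y,c''\rangle\Big)\,U_0(h\tau)V_h+o(1)\qquad(h\to0).
\]
We have $\|U_0(h\tau)V_h\|_\sigma\to1$ and $h\|V_h\|_{\sigma+1}\to1$. Take $2\tau=j\mathsf l$ with $j\in\mathbb N$. Then \eqref{eq:one} implies $j\,|\oint_c\langle Y,c''\rangle|\le C$ for every $j$. Consequently
\[
\oint_c\langle Y,c''\rangle=0\qquad\text{whenever}\qquad\int_\Sigma\langle Y,H\rangle\,d\vol=0 .
\]

So the first of these two linear functionals of $Y$ is a multiple of the second. The first is a measure supported on a curve. It is nonzero, because on the normal part of the position vector it equals $\oint\langle c,c''\rangle=-\mathsf l$. The second is absolutely continuous on $\Sigma$. For $n\ge2$ this is a contradiction.
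\end{proof}

\begin{remark}
For $n=1$ the closed geodesic is the filament itself, and the two functionals coincide. The same fact explains why Proposition \ref{prop:order} fails for curves: the radius $a$ of a circle is constant in time.
\end{remark}

\section{Appendix: Harmonic functions and distant pressure}

Here $M$ is as in Section \ref{sec:euler} and $d\ge3$. We use two classical facts about the Laplacian of a smooth metric. The first is unique continuation: a harmonic function on a connected open set that vanishes on an open subset is zero \cite{Ar}. The second is due to Bers \cite{Be}:

\smallskip
(H) \ Every homogeneous harmonic polynomial on $T_xM$ is the leading Taylor term of a harmonic germ at $x$.

\subsection{Approximation by pressures}

\begin{lemma}\label{lem:parallel}
There is $r_0>0$ with the following property. If $B$ is a geodesic ball of radius $r<r_0$ and $\phi$ is smooth on $M\setminus B$ up to the boundary, with $\nabla^2\phi=0$, then $\phi$ is constant.
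\end{lemma}

\begin{proof}
The set $M\setminus B$ is connected, so $|\nabla\phi|$ is a constant $a$. Normalize $\phi$ to vanish at a point of $\partial B$. Then $|\phi|\le Car$ on $\partial B$. Green's formula gives $a^2\vol(M\setminus B)\le Ca^2r^d$, so $a=0$ for small $r$.
\end{proof}

\begin{lemma}\label{lem:runge}
$i)$ Every finite jet at $x$ of a harmonic germ is the jet of a linear combination of constants and pressures $p_w$, where $w\in\mathfrak X$ and $x\notin\supp w$.

$ii)$ Finite jets of harmonic germs at two distinct points of a ball are realized simultaneously by a function harmonic in the ball.
\end{lemma}

\begin{proof}
$i)$ By duality in the finite-dimensional space of jets, it suffices to consider a distribution $T$ supported at $x$ that annihilates the constants and all these $p_w$. We must show that it annihilates all harmonic germs. Solve $\Delta\phi=T$. The function $\phi$ is smooth away from $x$, and
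\[
0=T(p_w)=-\int\phi\,\dv(\nabla_ww)\,\mu=-\int\nabla^2\phi(w,w)\,\mu .
\]
Work in a chart that avoids $x$ and in which $\mu$ is standard. For any vector $e$, any covector $\xi\ne0$ with $\xi\cdot e=0$, and any cutoff $\varrho$, there are divergence-free fields
\[
w=\varrho(y)\,e\cos(\lambda\,\xi\cdot y)+O(1/\lambda)
\]
supported in $\supp\varrho$. Letting $\lambda\to\infty$ gives $\nabla^2\phi=0$ on $M\setminus\{x\}$. By Lemma \ref{lem:parallel}, $\phi$ is constant there. So $T=\Delta S$ for a distribution $S$ supported at $x$, and $T$ annihilates harmonic germs.

$ii)$ Let $T_1,T_2$ be supported at the two points, and suppose that $T_1+T_2$ annihilates all harmonic functions in the ball $B$. Its Green potential in a slightly larger ball vanishes outside $B$. By unique continuation it vanishes away from the two points. Hence $T_i=\Delta S_i$, with $S_i$ supported at the respective point, and each $T_i$ annihilates harmonic germs.
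\end{proof}

\subsection{Rigidity of pairs of harmonic functions}

Recall that $\mathcal B(\psi,h)=d((\nabla^2\psi)\nabla h)$ equals $[\nabla^2h,\nabla^2\psi]$ at points where $\nabla h=0$.

\begin{lemma}\label{lem:rigid}
For each $x\in M$ let $\mathcal V_x$ be a linear space of germs of pairs $(h,\psi)$ of harmonic functions, containing the pairs of constants. Suppose that:

$a)$ a pair in $\mathcal V_x$ also belongs to $\mathcal V_y$ for all $y$ near $x$;

$b)$ the components $h$ realize all finite jets of harmonic germs at $x$;

$c)$ $\mathcal B(\psi,h')=\pm\mathcal B(\psi',h)$ for any two pairs, with a fixed sign.

\noindent
Then there is a constant $c$ such that $\nabla^2\psi=c\nabla^2h$ for all pairs. If the sign is $+$, then $c=0$.
\end{lemma}

\begin{proof}
Suppose that $\nabla h$ and $\nabla^2h$ vanish at $x$. Then $\mathcal B(\psi',h)(x)=0$ for every $\psi'$. Choose $h'$ with $\nabla h'(x)=0$ and an arbitrary trace-free Hessian at $x$. By $(c)$, the trace-free matrix $\nabla^2\psi(x)$ commutes with all trace-free symmetric matrices, so it is zero. It follows that
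\begin{equation}\label{eq:LM}
\nabla^2\psi=\mathsf L(\nabla^2h)+\mathsf M(\nabla h)
\end{equation}
for unique linear maps $\mathsf L$, $\mathsf M$ at each point, with values in trace-free symmetric tensors. They depend smoothly on the point, because finitely many pairs give a local frame for the values of $(\nabla h,\nabla^2h)$.

We claim the following. Fix $x$, and consider the pairs with $h(x)=0$. Suppose that a function $\phi$, depending linearly on the pair, satisfies
\[
\nabla^2\phi=\mathsf A(\nabla^jh)+\text{terms with fewer derivatives of }h,\qquad j\in\{1,2\},
\]
with smooth coefficients. Then $\mathsf A_x$ is a multiple of the identity if $j=2$, and $\mathsf A_x=0$ if $j=1$.

To prove the claim, let $\mathcal P_N$ be the space of homogeneous harmonic polynomials of degree $N>2$ on $T_xM$. Consider the pairs for which $h$ vanishes to order $N$ at $x$ and $\nabla\phi(x)=0$. By $(b)$ and (H), the leading terms $h_N$ of these $h$ fill a subspace of $\mathcal P_N$ of codimension at most $d$. Comparing leading terms in normal coordinates shows that $\mathsf A_x(\partial^jh_N)$ is the Euclidean Hessian of a polynomial. So each of the constant-coefficient operators
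\[
h_N\longmapsto\partial_k\,\mathsf A_x(\partial^jh_N)_{il}-\partial_i\,\mathsf A_x(\partial^jh_N)_{kl}
\]
has rank at most $d$ on $\mathcal P_N$.

The complexified space $\mathcal P_N$ is dual to the part of degree $N$ of the ring $\mathbb C[\zeta]/(\zeta\cdot\zeta)$, and the transpose of such an operator is multiplication by its symbol. For $d\ge3$ this ring is an integral domain. So if the symbol is nonzero in the ring, the operator maps $\mathcal P_N$ onto $\mathcal P_{N-j-1}$, whose dimension tends to infinity with $N$. Hence all these symbols vanish on the complex cone $\zeta\cdot\zeta=0$.

On this cone, then, every column of the symmetric matrix $\mathsf A_x(\zeta^{\otimes j})$ is proportional to $\zeta$. So
\[
\mathsf A_x(\zeta^{\otimes j})=a(\zeta)\,\zeta\otimes\zeta ,
\]
where $a$ is holomorphic on the punctured cone and homogeneous of degree $j-2$. The projectivized cone is a compact connected complex manifold of positive dimension. If $j=2$, then $a$ is constant on it. The tensors $\zeta\otimes\zeta$ span the trace-free symmetric ones, so $\mathsf A_x$ is a multiple of the identity. If $j=1$, then $a(\zeta)\,(e\cdot\zeta)$ is constant for each $e$ and has a zero, so $a=0$. Null vectors span, so $\mathsf A_x=0$. This proves the claim.

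The claim applied to $\phi=\psi$ shows that $\mathsf L$ is multiplication by a smooth function $c$. Next take $\phi=\psi-ch$. By \eqref{eq:LM},
\[
\nabla^2\phi=\mathsf M(\nabla h)-dc\otimes dh-dh\otimes dc-h\nabla^2c .
\]
The claim gives $\mathsf M(\nabla h)=dc\otimes dh+dh\otimes dc$. The left-hand side is trace-free and $dh(x)$ is arbitrary. Hence $dc=0$ and $\mathsf M=0$.

Finally, if $\nabla h$ and $\nabla h'$ vanish at $x$, then $\mathcal B(\psi,h')=c[\nabla^2h',\nabla^2h]$ there. This expression is antisymmetric in the two pairs. So the sign $+$ in $(c)$ forces $c=0$.
\end{proof}

\end{document}
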